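# Exact Energies and Thresholds of Three Identical Bosons with a Negative Effective Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of three identical bosons with a negative effective range $r_e$, both on resonance and at the three-atom threshold. The model describes a narrow Feshbach resonance, and we use no adiabatic approximation, WKB approximation or cut-off. We prove that the binding wave number of trimer $n$ on resonance and the threshold scattering length of trimer $2n+1$ obey $\kappa_n^2\,r_e\,a^{(-)}_{2n+1}=8$ for every $n$. Both sequences follow from one quantization condition, which is exact for all levels including the ground state. It consists of a closed expression and a convergent series with an explicit bound. From it we obtain the leading departures from the scaling factor 22.7 analytically.

## 1. Introduction

Three identical bosons with infinite scattering length $a$ have infinitely many bound states [1,2]. For zero-range forces, the binding wave numbers $\kappa_n$ form a geometric sequence with scaling factor $e^{\pi/s_0}=22.694$, where $s_0=1.00624$. So do the scattering lengths $a^{(-)}_n<0$ at which the trimers reach the three-atom continuum. Experiments probe the lowest trimers, for which the range of the interaction matters most.

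Sørensen, Fedorov, Jensen and Zinner [3] included the effective range in contact models. They found that it shifts the scaling factor and the product $\kappa_0a_0^{(-)}$. Their calculation is numerical, keeps one hyperspherical channel and uses a short-distance cut-off.

For negative effective range the full three-body equation needs no cut-off, as shown by Petrov [4]. Gogolin, Mora and Egger [5] solved it in the limit $n\to\infty$ and found $\kappa_na_n^{(-)}\to-1.50763$. Their solution was extended to other masses in [6]. The low-lying states are known numerically, to high precision from Grießhammer and van Kolck [7,8]. Effective field theory gives the corrections of first order in the range, with numerically determined coefficients [9]. Recent analytic work treats the zero-range equation [10,11]. To our knowledge, no exact result exists for the levels of the effective range model at finite $n$.

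Here we obtain two such results. The first is

$$\kappa_n^2\,r_e\,a^{(-)}_{2n+1}=8,\qquad n=0,1,2,\dots \tag{1}$$

The second is the quantization condition (15), which determines every $\kappa_n$ and every $a_n^{(-)}$.

Section 2 reduces both problems to one equation. Section 3 orders its solutions and proves (1). Section 4 derives the quantization condition, and section 5 applies it to the scaling factor. Section 6 concludes.

## 2. Formalism

We set $\hbar=m=1$, write the energy as $E=-\kappa^2$, and consider zero total angular momentum.

### 2.1. Two-body Model

The interaction has zero range and the phase shift is

$$k\cot\delta=-\frac1a+\frac12r_ek^2,\qquad r_e=-2R_*<0. \tag{2}$$

This is the effective range expansion model of [3] with constant range and no shape parameter. It is also the narrow-resonance limit of a two-channel model. The spectator amplitude $\chi(k)/k$ obeys [4,5]

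$$\Big(Q+R_*Q^2-\frac1a\Big)\chi(k)=\frac2\pi\int_0^\infty dk'\,\ln\frac{k^2+k'^2+kk'+\kappa^2}{k^2+k'^2-kk'+\kappa^2}\,\chi(k'), \tag{3}$$

where $Q=(3k^2/4+\kappa^2)^{1/2}$.

The quadratic form of (3) increases with $-1/a$. It also increases with $\kappa$, which enters through $R_*\kappa^2$ and the free resolvent. A trimer that is bound at some $a<0$ therefore stays bound up to the resonance. The thresholds are the values of $a$ at which (3) has a solution with $\kappa=0$. We order $\kappa_0>\kappa_1>\dots$ and $|a_0^{(-)}|<|a_1^{(-)}|<\dots$, so that $n$ labels the same trimer in both lists.

### 2.2. Reduction to One Equation

On resonance we follow [5] and put $k=(2\kappa/\sqrt3)\sinh\xi$, so that $Q=\kappa\cosh\xi$ and

$$k^2+k'^2\pm kk'+\kappa^2=\tfrac43\kappa^2\big[\cosh(\xi+\xi')\mp\tfrac12\big]\big[\cosh(\xi-\xi')\pm\tfrac12\big].$$

Extending $\phi=Q\chi$ to an odd function of $\xi$ turns (3) into

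$$(1+2t\cosh\xi)\,\phi=K*\phi,\qquad K(x)=\frac{4}{\sqrt3\,\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}, \tag{4}$$

where $*$ denotes convolution and $t=\kappa R_*/2$.

At threshold we instead put $Q=\sqrt3k/2=(R_*|a|)^{-1/2}e^{\xi}$. Then $1/(|a|Q)+R_*Q=2(R_*/|a|)^{1/2}\cosh\xi$, and $\phi=Q\chi$ again obeys (4). The two problems are thus

$$\begin{aligned}&\text{resonance:}&t&=\kappa R_*/2,&&\phi\text{ odd},\\&\text{threshold:}&t&=(R_*/|a|)^{1/2},&&\phi\text{ of either parity}.\end{aligned} \tag{5}$$

We call $t>0$ a *level* if (4) has a nonzero square-integrable solution.

### 2.3. Properties of the Kernel

The transform $\int K(x)e^{-\nu x}dx$, continued analytically from $|\mathrm{Re}\,\nu|<1$, is [5]

$$\mathcal K(\nu)=\frac8{\sqrt3}\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)}=\frac{4\pi}{3\sqrt3}\prod_{j\ge1}\frac{1-\nu^2/(6j)^2}{1-\nu^2/(2j-1)^2}. \tag{6}$$

We write $\Lambda=1-\mathcal K$ and $\lambda(s)=\Lambda(is)$. We also put $\nu=c+iy$ and $A(y)=\arctan\tanh(\pi y/2)$. For half-integer $c$,

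$$|\mathcal K(c+iy)|^2=\frac{64}{3}\,\frac{\cosh(\pi y/3)-\cos(\pi c/3)}{(c^2+y^2)\cosh\pi y}. \tag{7}$$

We need four properties.

**(a) Monotonicity.** For $0\le c\le5/2$, each factor of the product decreases in modulus with $|y|$, and $\mathcal K=O(e^{-\pi|y|/3})$. At $\nu=is$ each factor is positive and log-convex in $s^2$. Hence $\lambda$ increases with $|s|$, vanishes only at $\pm s_0$, and obeys

$$\lambda(s)\le c_1(s^2-s_0^2),\qquad c_1=\lambda'(s_0)/2s_0=0.672. \tag{8}$$

**(b) The only zeros of $\Lambda$ in $|c|\le2$ are $\pm is_0$.** Let $0<c\le2$ and $y>0$. Each factor of the product has positive argument. Also $\arg[\sin(\pi\nu/6)/\nu]<0$ and $-\arg\cos(\pi\nu/2)\le\pi$. Thus $0<\arg\mathcal K<\pi$. On the real axis, $\mathcal K>1$ for $|\nu|<1$ and $\mathcal K<0$ for $1<|\nu|<3$.

**(c) $\mathrm{Re}\,\mathcal K\le0$ for $3/2\le c\le5/2$.** For $y>0$,

$$\arg\mathcal K(\tfrac32+iy)=\tfrac\pi2+\arctan\tfrac{3}{2y}-\arctan e^{-\pi y/3}+\arctan e^{-\pi y},$$

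$$\arg\mathcal K(\tfrac52+iy)=\pi+\arctan\big[\tan\tfrac{\pi}{12}\tanh\tfrac{\pi y}6\big]-\arctan\tfrac{2y}5+A(y).$$

Both lie in $[\pi/2,3\pi/2]$, and the maximum principle covers the interior. Equation (7) also gives $|\mathcal K(\frac52+iy)|\le0.8\,e^{1-|y|}$ for $|y|\ge1$.

**(d) $0.59\le|\Lambda|\le4.39$ on the line $c=1/2$.** By (7), $|\mathcal K|$ equals 3.38, 1.62 and 0.38 at $y=0$, 0.7 and 1.7. By (a), only the lower bound on $0.7\le y\le1.7$ remains to be shown. There the product for the sine gives

$$A(y)-\pi^2y/216\le\arg\mathcal K\le\pi/4 .$$

The left side is concave and exceeds 0.64 at both ends of the interval. Hence $|1-\mathcal K|\ge\sin0.64>0.59$.

## 3. Relation between thresholds and energies

By (5), each trimer on resonance corresponds to some threshold. To identify it we must order the even and odd solutions of (4). The equation is nonlocal, so Sturm's theorem does not apply directly.

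### 3.1. Absence of Degeneracy

Let $g(\xi)=(1+2t\cosh\xi)^{-1}$. The operator $g^{1/2}Kg^{1/2}$ is compact and positive definite. An eigenvalue $\mu$ corresponds to a solution of (4) with $K$ replaced by $K/\mu$. We show that every $\mu$ is simple.

The argument uses only that $K$ is real, even and $O(e^{-|x|})$, and that $\mathcal K(is)$ is positive and decreases with $|s|$. We can therefore absorb $\mu$ into $K$.

Two iterations of $\phi=g\,(K*\phi)$ give $\phi=O((1+|\xi|)e^{-2|\xi|})$. So $F(\nu)=\int\phi\,e^{-\nu\xi}d\xi$ is analytic for $|c|<2$ and tends to zero as $|y|\to\infty$, uniformly in closed substrips. For $|c|<1$, equation (4) becomes

$$\Lambda(\nu)F(\nu)+t\,[F(\nu+1)+F(\nu-1)]=0. \tag{9}$$

Suppose that $F_1$ and $F_2$ are independent solutions. By (9), the function $F_1(\nu+1)F_2(\nu)-F_1(\nu)F_2(\nu+1)$ has period one. It thus extends to an entire function that vanishes as $|y|\to\infty$, and so it is identically zero.

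Choose an imaginary $\nu_0$ with $F_1(\nu_0)\ne0$, and set $G=F_2(\nu_0)F_1-F_1(\nu_0)F_2$. This nonzero solution vanishes at $\nu_0$ and at $\nu_0+1$. By (9) it also vanishes at $\nu_0-1$. Therefore

$$G(\nu)/\sin\pi(\nu-\nu_0)$$

is analytic for $|c|<2$, decays exponentially in $|y|$, and solves (9) with $t$ replaced by $-t$. Division by a sine is a device known from the quantum Toda chain [12].

The inverse transform $\psi$ of this function is smooth, and $\psi$ and $\psi'$ are $O(e^{-3|\xi|/2})$. With $D=-i\,d/d\xi$ it obeys $[\lambda(D)-2t\cosh\xi]\psi=0$. The real part of the scalar product with $\xi\psi'+\psi/2$ gives the virial identity

$$\langle\psi|D\lambda'(D)|\psi\rangle+2t\,\langle\psi|\xi\sinh\xi|\psi\rangle=0 .$$

The first term is non-negative and the second is positive. This contradiction shows that every $\mu$ is simple.

### 3.2. Ordering of the Levels

The kernels $(1-\eta)K+\eta\,e^{-|x|}/2$, with $0\le\eta\le1$, all have the properties used above. Their even and odd eigenvalues depend continuously on $\eta$ and can never cross. At $\eta=1$, the function $v=K*\phi$ solves the Sturm–Liouville problem $-v''+v=gv/\mu$, whose eigenfunctions alternate in parity. Hence the eigenfunction of $\mu_m$ has parity $(-1)^m$ at $\eta=0$ as well, where $\mu_0>\mu_1>\dots$.

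The $\mu_m$ are also the eigenvalues of $K^{1/2}gK^{1/2}$. Each decreases strictly with $t$, from $\mathcal K(0)=2.418$ to zero, and passes through 1 exactly once. The levels therefore form a sequence $t_0>t_1>\dots\to0$, and level $t_m$ is simple with parity $(-1)^m$. Equation (5) now gives

$$a_n^{(-)}=-\frac{R_*}{t_n^2},\qquad \kappa_n=\frac{2\,t_{2n+1}}{R_*}. \tag{10}$$

Eliminating $t_{2n+1}$ proves (1).

The relation has a form that does not involve the range. For $a<0$, the phase shift (2) passes $\pi/2$ at the energy $E_{\rm res}=1/(R_*|a|)$, which is the detuning of the Feshbach resonance. Thus *the binding energy of trimer $n$ on resonance is exactly four times the detuning at which trimer $2n+1$ appears.* In particular, $E_n/E_{n+1}=a^{(-)}_{2n+3}/a^{(-)}_{2n+1}$.

The independent numerical results in table 1 of [8] provide a check:

| $n$ | $\kappa_n\lvert r_e\rvert$ from [8] | $2r_e/a^{(-)}_{2n+1}$ predicted by (1) | $2r_e/a^{(-)}_{2n+1}$ from [8] |
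|---|---|---|---|
| 0 | 0.235412(3) | 0.0138547 | 0.013855(1) |
| 1 | 0.0103030(5) | $2.6538\times10^{-5}$ | $2.6538(3)\times10^{-5}$ |

### 3.3. Other Mass Ratios

Consider two mutually non-interacting bosons of mass $m$, each interacting through (2) with a particle of mass $M$. Put $\sin\beta=m/(m+M)$ and $E=-\kappa^2/2m_r$, where $m_r$ is the reduced mass. In (3), $Q^2$ becomes $k^2\cos^2\beta+\kappa^2$, the terms $kk'$ become $2kk'\sin\beta$, and the prefactor becomes $1/(2\pi\sin\beta)$.

The substitution $k\cos\beta=\kappa\sinh\xi$ on resonance, and $Q=(R_*|a|)^{-1/2}e^\xi$ at threshold, again gives (4) and (5), now with

$$\mathcal K(is)=\frac{2\sinh\beta s}{s\,\sin2\beta\,\cosh(\pi s/2)} .$$

This function is positive and exceeds 1 at $s=0$. Its product expansion shows that it decreases with $|s|$. Sections 3.1 and 3.2 apply unchanged, so (1) holds for every mass ratio.

## 4. Bound trimers

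We return to identical bosons and determine the levels $t_m$.

First we show that $t_0<1/3$. With $u=\pi s/6$,

$$\mathcal K(0)/\mathcal K(is)=u\coth u+2u\sinh2u\ge1+\pi^2s^2/9 .$$

At $t=1/3$, convexity of $\sinh$ gives $g\le\frac35\,\mathrm{sech}^2(\xi/\sqrt5)$. The Pöschl–Teller operator $1+\pi^2D^2/9-V_0\,\mathrm{sech}^2(\xi/\sqrt5)$ is strictly positive for $V_0<1+\pi/(3\sqrt5)=1.468$. Since $\frac35\mathcal K(0)=1.451$, we have $\mu_0<1$ at $t=1/3$. It is therefore enough to consider $0<t\le1/3$.

### 4.1. Quantization Condition

Put $\epsilon=t^2$ and $z=\frac12(1+\sqrt{1-4\epsilon})$. Then $z\ge0.872$ and $\epsilon/z=1-z\le0.128$. We truncate the continued fraction belonging to (9) by defining

$$\Lambda_0(\nu)=z-\mathcal K(\nu),\qquad\Lambda_1(\nu)=\Lambda(\nu)-\frac{\epsilon}{\Lambda_0(\nu+1)},\qquad q(\nu)=\frac1{\Lambda_1(\nu+1)}, \tag{11}$$

$$\Delta(\nu)=\Lambda(\nu)-\epsilon q(\nu)-\epsilon q(-\nu). \tag{12}$$

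Three-term recurrences were used for the zero-range problem in [13].

By (c), $\mathrm{Re}\,\Lambda_0\ge z$ for $3/2\le c\le5/2$, and $\mathrm{Re}\,\Lambda_1\ge z$ at $c=3/2$. Properties (b)–(d) and the maximum principle for $1/\Lambda$ give $|\Lambda|\ge0.59$ for $1/2\le c\le3/2$. Hence $|\Lambda_1|\ge0.462$ there.

It follows that $q$ is analytic in the strip $S=\{|c|\le1/2\}$. On the edges of $S$ we have $|\Delta-\Lambda|<0.37$ and $|\Delta|>0.22$. By Rouché's theorem, $\Delta$ has exactly two zeros in $S$.

The function $\Delta$ is even and is real on the imaginary axis, with $\Delta(0)=\Lambda(0)<0$ and $\Delta(i\infty)=2z-1>0$. Its zeros are thus $\pm is$, where $s=s(t)>0$ is the unique positive root of

$$\lambda(s)=2\epsilon\,\mathrm{Re}\,\frac1{\Lambda_1(1+is)}. \tag{13}$$

The slope $\Delta_s=d\Delta(is)/ds$ is positive there. Define the phase

$$\Theta(t)=\int_0^\infty dy\,w_s(y)\ln\big|\Lambda_1(\tfrac12+iy)\big|,\qquad w_s(y)=\frac{\sinh2\pi s}{\cosh2\pi s+\cosh2\pi y}, \tag{14}$$

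and note that $\int_0^\infty w_s\,dy=s$.

We shall prove that, for every $m\ge0$, the level $t_m$ is the unique solution in $(0,1/3]$ of

$$\boxed{\;\Phi_p(t)\equiv s\ln\frac1t+\Theta(t)+\arg B_p(is)=(m+1)\frac\pi2,\qquad p=(-1)^m.\;} \tag{15}$$

The function $B_p$ is given by iterating (20) and (21) below. The iteration converges with ratio at most $45t^4\le5/9$, and

$$|\arg B_p(is)|\le60\,t^4. \tag{16}$$

For the deepest trimer on resonance, $t_1=0.0589$ [8], so the last term of (15) is already below $10^{-3}$.

### 4.2. The Convergent Series

Let $F$ solve (9) with $F(-\nu)=pF(\nu)$, and define on $S$

$$U(\nu)=tF(\nu+1)+\epsilon q(\nu)F(\nu). \tag{17}$$

Then (9) reads

$$\Delta(\nu)F(\nu)=-U(\nu)-p\,U(-\nu). \tag{18}$$

On the line $c=1/2$, use (9) in the form $tF(\nu-1)=-U(\nu)-[\Lambda(\nu)-\epsilon q(\nu)]F(\nu)$ and insert it in $U(\nu-1)$. This gives

$$\Lambda_1(\nu)U(\nu-1)+tU(\nu)=t\rho(\nu)F(\nu), \tag{19}$$

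$$\rho(\nu)=\Lambda_1(\nu)-\Lambda(\nu)+\epsilon q(\nu)=\frac{\epsilon^2\,\mathcal K(\nu+2)}{z\,\Lambda_0(\nu+2)\,\Lambda_0(\nu+1)\,\Lambda_1(\nu+1)} .$$

To solve (19) we use the following fact. The integral $\frac12\int f(y')\tan\pi(\nu-iy')\,dy'$ is analytic inside $S$, and its boundary values at $\frac12+iy$ and $-\frac12+iy$ differ by $f(y)$.

Let $\ell(y)=\ln[-\Lambda_1(\frac12+iy)]$, continued from its real value at $y=0$. Property (b) and $|\Lambda_1/\Lambda-1|<1$ show that $\ell\to\ln z\pm i\pi$ as $y\to\pm\infty$, exponentially fast. Set

$$\ln Y(\nu)=-\frac12\int_{-\infty}^\infty dy'\,\ell(y')\,[\tan\pi(\nu-iy')+i\tanh\pi y'] .$$

This function has three properties.

- It obeys $Y(\nu-1)=-\Lambda_1(\nu)Y(\nu)$ on $c=1/2$, and $Y(\bar\nu)=\overline{Y(\nu)}$.
- The derivative of $\ln Y$ tends exponentially to $-\ell(\pm\infty)$. So $|Y|e^{-\pi|y|}$ is bounded above and away from zero on $S$.
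- Since $\mathrm{Re}\,\ell$ is even, $\arg Y(is)=-\Theta$.

For $B=t^\nu YU$, equation (19) becomes $B(\nu)-B(\nu-1)=f(y)$, with $\nu=\frac12+iy$ and $f=\rho\,t^\nu YF$. Eliminating $F$ by (18) gives

$$f(y)=-\frac{\rho(\nu)}{\Delta(\nu)}\Big[B(\nu)+p\,t^{2\nu}\frac{Y(\nu)}{Y(-\nu)}B(-\nu)\Big]. \tag{20}$$

We close the system with

$$B(\nu)=1+\frac12\int_{-\infty}^\infty dy'\,f(y')\tan\pi(\nu-iy'), \tag{21}$$

which is justified in section 4.3.

Let $h(y)=\min(1,e^{1-|y|})$, so that $\|h\|_1=4$ and $\|h\|_2=\sqrt3$. By (c), $|\rho|\le\epsilon^2z^{-3}h$. Also $|t^{2\nu}Y(\nu)/Y(-\nu)|=t/|\Lambda_1|\le0.722$. The two coefficients of $B$ in (20) are therefore bounded by constant multiples of $h$ whose sum is below $12\epsilon^2h$.

On either edge of $S$, the integral in (21) splits into two parts. One is, up to sign, an orthogonal (Riesz) projection of $f$ in $L^2$. The other is bounded by $\frac12\|f\|_1$, because $|\coth x-1/x|\le1$.

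Use the norm $N(f)=\|f\|_2+\frac12\|f\|_1$. The linear part of the map $f\mapsto f$ defined by (20) and (21) then has norm at most

$$12\epsilon^2(2+\sqrt3)<45\epsilon^2\le5/9,$$

and the inhomogeneous term obeys the same bound. The iteration thus converges to a unique solution, with $1+N(f)\le9/4$ and

$$\|f\|_1\le48\epsilon^2[1+N(f)]\le108\epsilon^2 .$$

We call the resulting function $B_p$. It depends continuously on $t$ and obeys $B_p(\bar\nu)=\overline{B_p(\nu)}$. On the imaginary axis $|\tan\pi(\nu-iy')|\le1$, so $|B_p(is)-1|\le54\epsilon^2\le2/3$. This proves (16).

For $U=t^{-\nu}B_p/Y$ we have $\arg U(is)=\Phi_p$. The right side of (18) vanishes at $\pm is$ precisely when

$$\cos\Phi_+=0\quad(p=+1),\qquad\sin\Phi_-=0\quad(p=-1). \tag{22}$$

### 4.3. Equivalence with the Three-body Equation

*Every level satisfies (22).* Since $2t<1$, the function $g$ is analytic for $|\mathrm{Im}\,\xi|<\pi$. For $|c'|\le3/4$, the Fourier transform of $e^{-c'\xi}g$ therefore decays at every exponential rate below $\pi$.

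Because $\phi=g\,(K*\phi)$, the function $F$ on any line $|c|\le3/2$ is a convolution of such a transform with $\mathcal KF$ on a line $|c|\le3/4$. Each use of this identity raises the decay rate of $F$ by $\pi/3$, up to the limit $\pi$. Hence $F=O(e^{-\alpha|y|})$ for every $\alpha<\pi$.

It follows that $B$ grows more slowly than any exponential and that $f$ decays exponentially. The difference between $B$ and the integral in (21) is then periodic, entire and of subexponential growth, so it is a constant. If this constant were zero, the contraction estimate would give $f=0$, then $B=0$ and $F=0$. We may thus normalize it to 1, and $B=B_p$. Since $F$ is regular at $\pm is$, equation (18) implies (22).

*Every solution of (22) is a level.* For any $t\le1/3$, put $U=t^{-\nu}B_p/Y$ and define $F$ on $S$ by (18). This function has parity $p$, satisfies (19), and has at most simple poles at $\pm is$. On the line $c=1/2$ let

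$$e(\nu)=U(\nu-1)-\epsilon q(\nu-1)F(\nu-1)-tF(\nu).$$

Equations (18) and (19) give $\Lambda_1(\nu)e(\nu)=p\,t\,e(1-\nu)$. Since $t<|\Lambda_1|$ at both $\nu$ and $1-\nu$, we get $e=0$.

Equation (17), solved for $F(\nu+1)$, therefore continues $F$ across the edge of $S$. Parity does the same across the other edge, and (9) holds throughout $S$. If (22) holds, $F$ is analytic for $|c|<3/2$ and square integrable on vertical lines. Its inverse transform then solves (4). It is nonzero because $U\neq0$.

### 4.4. Numbering of the Levels

We now know that $\Phi_p(t_m)=(j_m+1)\pi/2$, with an integer $j_m$ of the same parity as $m$. It remains to show that $j_m=m$.

Let $t$ be a level. A tilde denotes the functions constructed in section 4.3 for a nearby value $\tilde t$ and the same $p$. By (9), the function $W(\nu)=F(\nu+1)\tilde F(\nu)-F(\nu)\tilde F(\nu+1)$ obeys

$$W(\nu)-W(\nu-1)=(1/\tilde t-1/t)\,\Lambda F\tilde F .$$

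Integrate this along $c=1/2$ and let $\tilde t\to t$. On the right, shift the contour of $\Lambda F^2$ to the imaginary axis and use (4). The leading term is $4\pi ip\,(\tilde t-t)I/t$, where $I=\int|\phi|^2\cosh\xi\,d\xi$.

The left side is $2\pi i$ times the sum of the residues of $W$ at $\pm i\tilde s$, which are complex conjugates. By (17) and (18), the residue at $i\tilde s$ is

$$-\frac{i}{\Delta_s}\big[\tilde U(i\tilde s)+p\,\tilde U(-i\tilde s)\big]\,\frac{U(is)}{t}\,[1+o(1)].$$

The sum of the two is $4p\,|U(is)|^2\sin(\Phi_p-\tilde\Phi_p)/(t\Delta_s)$ to leading order. Equating the two sides gives

$$\frac{d\Phi_p}{dt}=-\frac{\Delta_s\,I}{2|U(is)|^2}<0$$

at every level. All crossings thus have the same direction, and continuity gives $j_{m+2}=j_m+2$. It is enough to fix $j_m$ for large $m$.

*Lower bound.* Equations (14) and (16) give $\Phi_p>s\ln(3\times0.462)-0.75>-\pi/2$. So $j_0\ge0$, and $j_m\ge m$ for even $m$. As $t\to0$,

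$$\Phi_p=s_0\ln(1/t)+\Theta_0+o(1),\qquad\Theta_0=\int_0^\infty dy\,w_{s_0}\ln|\Lambda(\tfrac12+iy)| . \tag{23}$$

For large $m$ this gives $j_{m+1}\ge j_m$, and the inequality is strict by parity. Hence $j_m\ge m$ for all large $m$.

*Upper bound.* At $t=t_m$, the operator $\lambda(D)+2t\cosh\xi$ has $m$ negative eigenvalues. By (8), the Dirichlet problem for $c_1(D^2-s_0^2)+2t\cosh\xi$ on $[-X,X]$ has at most $m$.

Let $v$ be its zero-energy solution with $v(-X)=0$. The Prüfer angle, defined by $\tan\theta=s_0v/v'$ and $\theta(-X)=0$, then satisfies $\theta(X)\le(m+1)\pi$. It also obeys $\theta'\ge s_0-2t\cosh\xi/(c_1s_0)$. The choice $te^X=c_1s_0^2$ gives $\theta(X)\ge2s_0(X-1)$, and therefore

$$s_0\ln(1/t_m)\le(m+1)\pi/2+1.40 .$$

Property (d) gives $\Theta_0\le1.49$. Since $1.40+1.49<\pi$, equation (23) yields $j_m<m+2$ for large $m$.

Thus $j_m=m$ for all $m$, which completes the proof of (15).

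## 5. Finite-range effects in the scaling factor

For small $t$, equation (13) gives $s=s_0(1+2\gamma t^2)+O(t^4)$, with

$$\gamma=\frac{1}{s_0\lambda'(s_0)}\,\mathrm{Re}\,\frac1{\Lambda(1+is_0)}=0.3507. \tag{24}$$

Here $\Lambda(1+is_0)=0.9044-1.0377i$ and $\lambda'(s_0)=1.3528$. Likewise $\Theta=\Theta_0+s_0Ct^2+O(t^4)$, where

$$C=\int_0^\infty dy\left[2\gamma\,\frac{\partial w_s}{\partial s}\ln|\Lambda(\tfrac12+iy)|-\frac{w_s}{s_0}\,\mathrm{Re}\,\frac{1}{\Lambda(\frac12+iy)\Lambda(\frac32+iy)}\right]_{s=s_0}.$$

Define

$$\tau_m=e^{[\Theta_0-(m+1)\pi/2]/s_0},\qquad d_m=\tau_m^2\,[\,2\gamma\ln(1/\tau_m)+C\,].$$

Equations (15) and (16) then give

$$t_m=\tau_m\,[1+d_m+O(\tau_m^4\ln^2\tau_m)].$$

Inserting this in (10), we find to first order in $d_m$

$$\begin{aligned}\kappa_n/\kappa_{n+1}&=e^{\pi/s_0}\,(1+d_{2n+1}-d_{2n+3}),\\ a^{(-)}_{n+1}/a^{(-)}_n&=e^{\pi/s_0}\,(1+2d_n-2d_{n+1}),\\ \kappa_na_n^{(-)}&=-2e^{-\Theta_0/s_0}\,(1-2d_n).\end{aligned} \tag{25}$$

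The limit $n\to\infty$ is the result of [5], whose value 1.50763 corresponds to $\Theta_0=0.2844$.

The threshold itself is

$$a_n^{(-)}\simeq-R_*/\tau_n^2-r_e\,[\,2\gamma\ln(1/\tau_0)+C+n\sigma\,],\qquad\sigma=\pi\gamma/s_0=1.095 .$$

This is the first-order form found by Ji, Braaten, Phillips and Platter [9], who obtained $\gamma=0.351$ and $\sigma=1.095$ numerically. They note that an earlier analytic expression reproduces $\gamma$ only to within 5%. Equation (24) gives the constant exactly. By (1), the same constant also controls the leading correction on resonance, which is of second order in the range.

Since $\gamma>0$, the $d_m$ are positive and decreasing for large $m$. Both scaling factors therefore approach 22.694 from above, and $|\kappa_na_n^{(-)}|$ approaches 1.50763 from below. We have proved these signs only for large $n$, but the values in [8] show them already at $n=0$:

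$$\kappa_0/\kappa_1=22.85,\qquad a_1^{(-)}/a_0^{(-)}=26.48,\qquad\kappa_0a_0^{(-)}=-1.283 .$$

The adiabatic calculation with a cut-off [3] found $\kappa_0/\kappa_1\approx25.3$ at $r_e=-5r_{\rm vdW}$, a shift of the same sign but much larger. In (3) all these ratios are pure numbers, independent of $r_e$. The shift on resonance is small because it is governed by level $2n+1$ rather than level $n$.

## 6. Conclusion

For three identical bosons with a negative effective range, the trimer energies on resonance and the thresholds at negative scattering length are levels of one equation. These levels are simple and alternate in parity. This gives the exact relation (1), which also holds for two bosons and a third particle of any mass. For identical bosons, condition (15) determines every level. It extends the asymptotic solution of [5] and the first-order threshold formula of [9] to all orders in the range, down to the ground state.

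The results are exact for the model (2). They do not cover a positive effective range, a background scattering length, or the recombination rate at $a>0$. Equation (1) can serve as a benchmark for three-body calculations. Near a narrow resonance, a measured departure from the factor of four between binding energy and detuning would indicate physics beyond the effective range.
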